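\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scost}{\mathsf{S}}
\newcommand{\mcost}{\mathsf{M}}
\newcommand{\opt}{\mathrm{cost}^*}

\title{Perturbed work functions for metrical task systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester and Lee proved that metrical task systems on an $n$-point HST metric admit a randomized algorithm whose competitive ratio is $1$ for service costs and $O(\log n)$ for movement costs. We give a short, elementary proof of this theorem, including its stronger ``finely competitive'' form.

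The algorithm draws one truncated exponential variable for each node of the tree. At every step it descends from the root, always to the child with the smallest perturbed work function value. The service bound holds because this descent never ends at a supported state. The movement bound follows by counting how often the chosen child changes. The proof uses no regularizer, Lagrange multipliers, fractional relaxation, or depth reduction.
\end{abstract}

\section{Introduction}

In the Metrical Task Systems (MTS) problem of Borodin, Linial, and Saks \cite{BLS92}, we are given a metric space $(X,d_X)$ with $n\geq 2$ points and an initial state $\rho_0\in X$. Cost functions $c_1,c_2,\ldots : X\to\R_+$ are fixed in advance and revealed one at a time. After seeing $c_t$, an online algorithm $\rho$ chooses a state $\rho_t\in X$, possibly at random. Its expected \emph{service cost} and \emph{movement cost} are
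\[
   \scost_\rho := \E\sum_{t\geq 1} c_t(\rho_t),
   \qquad
   \mcost_\rho := \E\sum_{t\geq 1} d_X(\rho_{t-1},\rho_t).
\]
An \emph{offline algorithm} is any sequence $\rho^*$ of states with $\rho^*_0=\rho_0$, and $\opt$ denotes the infimum of $\scost_{\rho^*}+\mcost_{\rho^*}$ over these. The algorithm $\rho$ is \emph{$\alpha$-competitive} if $\scost_\rho+\mcost_\rho\leq\alpha\cdot\opt+\beta$ for a constant $\beta$ that does not depend on the cost functions.

The best possible ratio is $O((\log n)^2)$ on every space \cite{BCLL19}. It is $\Omega(\log n)$ on every space, and $\Omega((\log n)^2)$ on some \cite{BCR23}.

\paragraph{HST metrics.}
The upper bound is proved by a random embedding into \emph{HST metrics} \cite{Bar96,FRT04}. As in \cite{CL22}, we identify these with the finite ultrametrics, which satisfy $d_X(x,z)\leq\max\{d_X(x,y),d_X(y,z)\}$.\footnote{One can also use path lengths $d_T$ between the leaves of a tree whose edge weights drop by a factor $\tau>1$ at each level. The weight of the heaviest edge on a path defines an ultrametric $d'$ with $d'\leq d_T\leq\frac{2\tau}{\tau-1}d'$. Applying our theorems to $d'$ gives them for $d_T$, with only the movement bound multiplied by $\frac{2\tau}{\tau-1}$.}
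Building on \cite{Sei99,BBBT97}, Fiat and Mendel \cite{FM03} achieved the ratio $O(\log n\log\log n)$ on such spaces, and Bubeck, Cohen, Lee, and Lee \cite{BCLL19} achieved $O(\log n)$.

\subsection{Refined guarantees}

Following \cite{BBN10}, one can bound the two costs separately. Say that $\rho$ is \emph{$\alpha$-competitive for service costs} if $\scost_\rho\leq\alpha\cdot\opt+\beta$, and use the same terminology for movement costs. Our goal is a simple proof of the following result.

\begin{theorem}[Coester and Lee \cite{CL22}]\label{thm:refined}
Every $n$-point HST metric admits a randomized online algorithm that is $1$-competitive for service costs and $O(\log n)$-competitive for movement costs.
\end{theorem}

\paragraph{Finely competitive guarantees.}
Theorem~\ref{thm:refined} is the case $\kappa=1$ of a stronger statement, which in the language of \cite{CL22} asserts a $(1,1/\kappa,O(\kappa\log n))$-finely competitive algorithm. This is the statement we prove.

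\begin{theorem}\label{thm:fine}
For every $n$-point HST metric $X$ and every $\kappa\geq1$, there is a randomized online algorithm $\rho$ such that, for all cost sequences and all offline algorithms $\rho^*$,
\begin{align}
   \scost_\rho &\leq \scost_{\rho^*}+\kappa^{-1}\mcost_{\rho^*}, \label{eq:fine-s}\\
   \mcost_\rho &\leq O(\kappa\log n)\,\scost_\rho+O(\diam X). \label{eq:fine-m}
\end{align}
\end{theorem}

The implicit constants are absolute. In \cite{CL22}, the additive term in \eqref{eq:fine-m} is stated as $O(\kappa\diam X)$. We also recall how that paper passes to general metrics. This is the only place where we rely on an outside result.

\begin{corollary}
Every $n$-point metric space admits a randomized online algorithm that is $1$-competitive for service costs and $O((\log n)^2)$-competitive for movement costs.
\end{corollary}

\begin{proof}
By \cite{FRT04}, there are a number $1\leq D\leq O(\log n)$ and a random ultrametric $d'$ on $X$ such that $d'\geq d_X$ always, and $\E d'(x,y)\leq D\,d_X(x,y)$ for all $x,y$. Sample $d'$ and apply Theorem~\ref{thm:fine} to it with $\kappa=D$. Averaging \eqref{eq:fine-s} over $d'$ gives $\scost_\rho\leq\scost_{\rho^*}+\mcost_{\rho^*}$ for every $\rho^*$, so $\scost_\rho\leq\opt$. Averaging \eqref{eq:fine-m} gives $\mcost_\rho\leq O(D\log n)\,\opt+O(\E\diam(X,d'))$, and the last term is a finite constant.
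\end{proof}

\subsection{Clusters and the work function}\label{sec:work}

We will work with an ultrametric $d$ on $X$ whose nonzero values are integer powers of $35$. It is obtained from $d_X$ by rounding, in Section~\ref{sec:alg}.

Define a tree of subsets of $X$, called \emph{clusters}, with root $X$. Write $\Delta_u$ for the $d$-diameter of a cluster $u$. If $|u|>1$, then $d(x,y)<\Delta_u$ is an equivalence relation on $u$ with at least two classes. These classes form the set $\chi(u)$ of \emph{children} of $u$. Points in different children are at distance exactly $\Delta_u$, and
\[
   \Delta_v\leq\Delta_u/35\qquad\text{for all } v\in\chi(u).
\]

The \emph{work function} \cite{BLS92,ChL92} is given by
\[
   W_0(x):=d(\rho_0,x),\qquad
   W_t(x):=\min_{y\in X}\big\{W_{t-1}(y)+c_t(y)+d(y,x)\big\}.
\]
Write $g_t:=W_t-W_{t-1}$. A state $x$ is \emph{unsupported at time $t$} if $W_t(x)<W_t(y)+d(x,y)$ for all $y\neq x$. The following facts are standard.

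\begin{lemma}\label{lem:work}
Each $W_t$ is $1$-Lipschitz with respect to $d$. Moreover, for $t\geq1$:
\begin{enumerate}
\item[(a)] $0\leq g_t\leq c_t$, and $g_t(x)=c_t(x)$ if $x$ is unsupported at time $t$.
\item[(b)] $W_t(\rho_t^*)\leq\sum_{s=1}^t\big[c_s(\rho^*_s)+d(\rho^*_{s-1},\rho^*_s)\big]$ for every offline algorithm $\rho^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimum of $1$-Lipschitz functions is $1$-Lipschitz. The Lipschitz property of $W_{t-1}$ gives $g_t\geq0$, and the choice $y=x$ gives $g_t\leq c_t$. If the minimum defining $W_t(x)$ is attained at some $y\neq x$, then $W_t(x)\geq W_t(y)+d(x,y)$. So for unsupported $x$ it is attained at $y=x$, which proves (a). Part (b) follows by induction from $W_t(\rho_t^*)\leq W_{t-1}(\rho_t^*)+c_t(\rho_t^*)$ and the Lipschitz property.
\end{proof}

\subsection{Perturbed leaders, recursion, and earlier work}

Coester and Lee prove Theorem~\ref{thm:fine} by mirror descent with a multiscale conditional entropy. Ebrahimnejad and Lee \cite{EL22} extend that method to general metrics, and we know of no other proof of the theorem. The recent minimax approach of \cite{KMPS26} treats MTS on stars.

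We use the ``follow the perturbed leader'' method of Hannan \cite{Han57} and Kalai and Vempala \cite{KV05} instead. Each cluster subtracts noise from the values of its children and follows the child with the smallest result. It then reports the \emph{expected} minimum to its parent. Since the reported value is not random, the choice made at a cluster is independent of all choices made below it. A movement bound for a child can therefore be applied separately to each visit to that child.

Several ingredients come from earlier work. A random perturbation of the work function, drawn once, was used on the real line by Andrew et al.\ \cite{ABL13}. The expected perturbed minimum, and the hazard rate of the noise, are familiar tools in online learning \cite{ALST14,ALT15}. Combining algorithms recursively while avoiding supported states is the framework of \cite{BBBT97,FM03}, and \cite{FM03} also summarizes each subtree by a single function of its work function. Bounds that hold on every time interval are used for MTS in \cite{DM19}. Truncated exponentials appear in the random partitions of \cite{Bar96}. Rates that depend on the size of a subtree come from \cite{BCLL19,CL22}, and we handle large costs by splitting them, as in \cite{CL22}. Our special treatment of the largest child is inspired by the depth reduction of \cite{BBMN15}, which it replaces. The contribution here is the algorithm that combines these ideas, and its short analysis.

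\section{The MTS algorithm}

We begin with the noise. For every cluster $u$ and child $v\in\chi(u)$, set
\[
   \theta_v:=\frac{|v|}{|u|}\in(0,1),\qquad \eta_v:=2\log(1/\theta_v),
\]
where logarithms are natural. Let $Y_v$ be an exponential random variable of rate $\eta_v$ conditioned to lie in $[0,1]$, with all the $Y_v$ independent. Define
\[
   Z_v:=\frac{\Delta_u}{4}\,(Y_v-\E Y_v).
\]
Then $Z_v$ has a density, $\E Z_v=0$, and $|Z_v|\leq\Delta_u/4$. We need only one further property.

\begin{lemma}\label{lem:noise}
For $v\in\chi(u)$, $z\in\R$, and $s\geq0$,
\[
   \Pr[z<Z_v\leq z+s]\leq\frac{4s}{\Delta_u}\big(\eta_v\Pr[Z_v>z]+\theta_v\big).
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta_v$. The density of $Y_v$ at $y\in[0,1]$ is
\[
   \frac{\eta e^{-\eta y}}{1-e^{-\eta}}
   =\eta\,\Pr[Y_v>y]+\frac{\eta}{e^{\eta}-1}
   \leq\eta\,\Pr[Y_v>y]+\theta_v,
\]
because $\eta\leq e^{\eta/2}-e^{-\eta/2}$ and $e^{-\eta/2}=\theta_v$. After rescaling, the density of $Z_v$ at any $z'\geq z$ is at most $\frac{4}{\Delta_u}(\eta\,\Pr[Z_v>z]+\theta_v)$. Integrate over $z'\in(z,z+s]$.
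\end{proof}

\subsection{Nested perturbed leaders}

The variables $Z_v$ are drawn once, before any cost arrives. For each time $t\geq0$ and cluster $u$, we define a \emph{value} $F_t(u)\in\R$ and a random \emph{state} $\sigma_t(u)\in u$. For a singleton $u=\{x\}$, let $F_t(u):=W_t(x)$ and $\sigma_t(u):=x$. Otherwise, let
\begin{align*}
   F_t(u)&:=\E\min_{v\in\chi(u)}\big(F_t(v)-Z_v\big),\\
   \lambda_t(u)&:=\argmin_{v\in\chi(u)}\big(F_t(v)-Z_v\big),\\
   \sigma_t(u)&:=\sigma_t(\lambda_t(u)).
\end{align*}
We call $\lambda_t(u)$ the \emph{leader} of $u$. Ties have probability zero and are broken in a fixed order. The \emph{basic algorithm} occupies the state $\sigma_t:=\sigma_t(X)$, which is reached by following leaders from the root.

The values $F_t(u)$ are not random. Hence the leaders of $u$ depend only on $(Z_v)_{v\in\chi(u)}$, while the states $\sigma_t(v)$ of a child $v$ depend only on the noise strictly below $v$. In particular,
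\begin{equation}\label{eq:indep}
   (\lambda_t(u))_{t\geq0}\ \text{ is independent of }\ (\sigma_t(v))_{t\geq0,\,v\in\chi(u)}.
\end{equation}

\subsection{The smoothed work function}

The first lemma says that the value of a cluster stays close to the work function on that cluster.

\begin{lemma}\label{lem:close}
For every cluster $u$, point $x\in u$, and time $t\geq0$,
\begin{equation}\label{eq:close}
   W_t(x)-2\Delta_u\leq F_t(u)\leq W_t(x).
\end{equation}
Moreover, $F_t(u)\leq F_t(v)\leq F_t(u)+2\Delta_u$ for every $v\in\chi(u)$.
\end{lemma}

\begin{proof}
We use induction on $|u|$, the case of singletons being trivial. For every child $v$ we have $F_t(u)\leq\E[F_t(v)-Z_v]=F_t(v)$. Taking the child that contains $x$ gives the upper bound in \eqref{eq:close}. For the lower bound, take any child $v$ and any $y\in v$. Since $W_t$ is $1$-Lipschitz,
\[
   F_t(v)-Z_v\geq W_t(y)-2\Delta_v-\tfrac14\Delta_u
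   \geq W_t(x)-\big(1+\tfrac2{35}+\tfrac14\big)\Delta_u\geq W_t(x)-2\Delta_u.
\]
Finally, \eqref{eq:close} gives $F_t(v)\leq W_t(y)\leq F_t(u)+2\Delta_u$.
\end{proof}

Next we bound the growth of a value from both sides. For $t\geq1$, let
\[
   L_t(u):=\E\, c_t(\sigma_{t-1}(u))
\]
be the service cost that would be paid in $u$ by staying at the previous state.

\begin{lemma}\label{lem:growth}
For every cluster $u$ and time $t\geq1$,
\[
   0\leq\E\, g_t(\sigma_t(u))\leq F_t(u)-F_{t-1}(u)\leq L_t(u).
\]
\end{lemma}

\begin{proof}
The first inequality, and the case of singletons, follow from $0\leq g_t\leq c_t$. For $|u|>1$, write $s(v):=F_t(v)-F_{t-1}(v)$. Evaluating each minimum at the minimizer of the other gives
\[
   s(\lambda_t(u))\leq\min_{v\in\chi(u)}\big(F_t(v)-Z_v\big)-\min_{v\in\chi(u)}\big(F_{t-1}(v)-Z_v\big)\leq s(\lambda_{t-1}(u)).
\]
Take expectations, and apply the induction hypothesis for the children together with \eqref{eq:indep}.
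\end{proof}

These two lemmas already control the service cost.

\begin{lemma}[Service analysis]\label{lem:service}
It holds that $\sigma_0=\rho_0$ and, for every $T\geq1$,
\[
   \E\sum_{t=1}^T c_t(\sigma_t)\leq\min_{x\in X}W_T(x).
\]
\end{lemma}

\begin{proof}
We claim that $\sigma_t$ is always unsupported at time $t$. Given $y\neq\sigma_t$, let $u$ be the smallest cluster containing both points, and let $v\ni\sigma_t$ and $v'\ni y$ be its children. Then $v$ is the leader of $u$, so $F_t(v)\leq F_t(v')+\Delta_u/2$. By \eqref{eq:close},
\[
   W_t(\sigma_t)\leq F_t(v)+2\Delta_v\leq W_t(y)+\big(\tfrac12+\tfrac2{35}\big)\Delta_u<W_t(y)+d(\sigma_t,y),
\]
which proves the claim.

At time $0$ the only unsupported state is $\rho_0$, so $\sigma_0=\rho_0$. Thus at time $0$, the leader of a cluster $u\ni\rho_0$ is always its child $v\ni\rho_0$, and $F_0(u)=\E[F_0(v)-Z_v]=F_0(v)$. It follows that $F_0(X)=W_0(\rho_0)=0$. Now Lemma~\ref{lem:work}(a), Lemma~\ref{lem:growth}, and \eqref{eq:close} give
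\[
   \E\sum_{t=1}^T c_t(\sigma_t)=\E\sum_{t=1}^T g_t(\sigma_t)\leq F_T(X)-F_0(X)\leq\min_{x\in X}W_T(x).\qedhere
\]
\end{proof}

\subsection{Algorithm and competitive analysis}\label{sec:alg}

The remaining ingredient is a bound on the movement inside any cluster during any time interval.

\begin{lemma}[Movement analysis]\label{lem:movement}
For every cluster $u$ and all times $0\leq a\leq b$,
\[
   \E\sum_{t=a+1}^b d\big(\sigma_{t-1}(u),\sigma_t(u)\big)\leq48\log|u|\sum_{t=a+1}^b L_t(u)+35\Delta_u.
\]
\end{lemma}

We defer its proof to Section~\ref{sec:movement} and first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
It suffices to treat finite cost sequences, since the bounds pass to the limit. For $x\neq y$, let $d(x,y)$ be the largest integer power of $35$ that is at most $d_X(x,y)/\kappa$. Rounding is monotone, so $d$ is an ultrametric, and $d\leq d_X/\kappa\leq35d$. Set
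\[
   \varepsilon:=\frac{\min_{x\neq y}d(x,y)}{96\log n}.
\]

Suppose first that all costs are at most $\varepsilon$, and run the basic algorithm on $(X,d)$. Let $S$ be its expected service cost and $M$ its expected movement measured in $d$. Since $d\leq d_X/\kappa$, Lemmas~\ref{lem:service} and~\ref{lem:work}(b) give \eqref{eq:fine-s}. The choice of $\varepsilon$ ensures that
\[
   c_t(\sigma_{t-1})\leq c_t(\sigma_t)+\frac{d(\sigma_{t-1},\sigma_t)}{96\log n}.
\]
Hence Lemma~\ref{lem:movement} with $u=X$ gives $M\leq48(\log n)S+M/2+35\Delta_X$. The movement measured in $d_X$ is therefore at most
\[
   35\kappa M\leq35\kappa\big(96(\log n)S+70\Delta_X\big).
\]
This is \eqref{eq:fine-m}, because $\kappa\Delta_X\leq\diam(X,d_X)$.

For general costs, choose an integer $m_t\geq1$ with $c_t/m_t\leq\varepsilon$, and feed $m_t$ copies of $c_t/m_t$ to a simulation of the basic algorithm. Pick one of these copies uniformly and independently at random, and let $\rho_t$ be the simulated state that serves it. Then $\rho$ has the same expected service cost as the simulation. Its states form a subsequence of the simulated states, so it moves no more than the simulation does. Finally, an offline algorithm $\rho^*$ can serve the split sequence with unchanged costs by staying at $\rho_t^*$ for all $m_t$ copies. So \eqref{eq:fine-s} and \eqref{eq:fine-m} carry over to $\rho$.
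\end{proof}

\subsection{Movement analysis}\label{sec:movement}

Fix a cluster $u$ with $|u|>1$ and times $a\leq b$. Abbreviate $\lambda_t:=\lambda_t(u)$. Unless indicated otherwise, $t$ ranges over $a<t\leq b$ and $v$ ranges over $\chi(u)$. Define
\[
   A_v:=\sum_t\Pr[\lambda_{t-1}=v]\,L_t(v),\qquad
   A:=\sum_v A_v,\qquad
   B:=\sum_v\log(1/\theta_v)\,A_v.
\]
By \eqref{eq:indep}, we have $A=\sum_t L_t(u)$. Let $N$ be the number of times $t$ with $\lambda_t\neq\lambda_{t-1}$.

\begin{lemma}\label{lem:switch}
It holds that $\Delta_u\E N\leq24B+17\Delta_u$.
\end{lemma}

\begin{proof}
Let $N_v$ count the \emph{exits} from $v$, meaning the times $t$ with $\lambda_{t-1}=v\neq\lambda_t$. Fix $v$, and write $s_t:=F_t(v)-F_{t-1}(v)$. Condition on the noise of the siblings of $v$, and let
\[
   \mu_t:=\min_{v'\in\chi(u)\setminus\{v\}}\big(F_t(v')-Z_{v'}\big).
\]
By Lemma~\ref{lem:growth}, $s_t\geq0$ and $\mu_t\geq\mu_{t-1}$. Up to a null event, $v$ is the leader at a given time $t$ exactly when $Z_v>F_t(v)-\mu_t$. So with $z:=F_{t-1}(v)-\mu_{t-1}$, an exit at time $t$ requires $z<Z_v\leq z+s_t$. Applying Lemma~\ref{lem:noise} and averaging over the siblings' noise yields
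\begin{equation}\label{eq:exit}
   \Delta_u\Pr[\lambda_{t-1}=v\neq\lambda_t]\leq4\big(\eta_v\Pr[\lambda_{t-1}=v]+\theta_v\big)s_t.
\end{equation}
We sum this over $t$. For the first term, use $s_t\leq L_t(v)$. For the second, Lemmas~\ref{lem:close} and~\ref{lem:growth} give
\[
   \sum_t s_t=F_b(v)-F_a(v)\leq F_b(u)-F_a(u)+2\Delta_u\leq A+2\Delta_u.
\]
Therefore
\begin{equation}\label{eq:exits}
   \Delta_u\E N_v\leq8\log(1/\theta_v)\,A_v+4\theta_v(A+2\Delta_u).
\end{equation}

Now let $h$ be a largest child of $u$. Between any two exits from $h$ there is an exit from another child, so $N\leq1+2\sum_{v\neq h}N_v$. Also, every child $v$, including $h$, satisfies $1-\theta_h\leq1-\theta_v\leq\log(1/\theta_v)$. Hence $\sum_{v\neq h}\theta_vA=(1-\theta_h)A\leq B$. Summing \eqref{eq:exits} over $v\neq h$ gives
\[
   \Delta_u\E N\leq\Delta_u+2\,(8B+4B+8\Delta_u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:movement}]
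We use induction on $|u|$. For singletons there is no movement. Otherwise, condition on $(Z_v)_{v\in\chi(u)}$. The times $a,\ldots,b$ then split into $N+1$ maximal runs on which the leader of $u$ is constant. Each of the $N$ steps between runs has length $\Delta_u$.

On a run $a',\ldots,b'$ with leader $v$, we have $\sigma_t(u)=\sigma_t(v)$, and the conditioning does not affect the law of these states. By induction, the expected movement during the run is at most
\[
   48\log|v|\sum_{t=a'+1}^{b'}L_t(v)+35\Delta_v.
\]
Here $35\Delta_v\leq\Delta_u$, and $\lambda_{t-1}=v$ for every $t$ in the sum. Add up all the runs and the steps between them, and remove the conditioning. By Lemma~\ref{lem:switch}, the total expected movement is at most
\begin{align*}
   (2\E N+1)\Delta_u+48\sum_v\log|v|\,A_v
   &\leq35\Delta_u+48\sum_v\big(\log(1/\theta_v)+\log|v|\big)A_v\\
   &=35\Delta_u+48\log|u|\,A.\qedhere
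\end{align*}
\end{proof}

This completes the proof of Theorems~\ref{thm:refined} and~\ref{thm:fine}.

\section{Derivation of the noise and relation to mirror descent}

This section explains the design and is not needed for the proof.

\paragraph{The choice of noise.}
The service analysis needs noise that is small compared with $\Delta_u$, so that the algorithm avoids supported states. For the movement analysis, one would like the density of $Z_v$ to be at most a multiple of its upper tail, so that exits from $v$ are paid for by service in $v$. No bounded random variable has this property, so Lemma~\ref{lem:noise} must contain an error term. A rate proportional to $\log(1/\theta_v)$ telescopes to $O(\log n)$ along a path from the root, and the factor $2$ in $\eta_v$ brings the error term down to $\theta_v$. Summed over all children, these errors would cost a constant per level of the tree. Omitting the largest child reduces their sum to at most $\log(1/\theta_v)$ for every $v$, and this telescopes too. That is why the depth of the tree never appears.

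\paragraph{The entropic dynamics.}
In \cite{CL22}, the conditional probability $q_v$ of a child responds to costs at a rate proportional to $\eta_vq_v+\theta_v$, with $\eta_v=1+\log(1/\theta_v)$. The same expression appears in \eqref{eq:exit}, so the two algorithms react to costs in a similar way. The saving is in the analysis. There, the service bound uses Bregman projections, their optimality conditions, and a Lipschitz estimate for a global divergence. Here it follows from the fact that $\sigma_t$ is unsupported. There, the $\theta_v$ terms form a ``hybrid cost,'' which is controlled by reduced costs and a second entropic potential. Here they are controlled by the inequality $0\leq F_t(v)-F_t(u)\leq2\Delta_u$.

\begin{thebibliography}{KMPS26}
\small

\bibitem[ABL+13]{ABL13}
L.~Andrew, S.~Barman, K.~Ligett, M.~Lin, A.~Meyerson, A.~Roytman, and A.~Wierman.
A tale of two metrics: Simultaneous bounds on competitiveness and regret. In \emph{COLT}, 2013.

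\bibitem[ALST14]{ALST14}
J.~Abernethy, C.~Lee, A.~Sinha, and A.~Tewari.
Online linear optimization via smoothing. In \emph{COLT}, 2014.

\bibitem[ALT15]{ALT15}
J.~Abernethy, C.~Lee, and A.~Tewari.
Fighting bandits with a new kind of smoothness. In \emph{NIPS}, 2015.

\bibitem[Bar96]{Bar96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem[BBBT97]{BBBT97}
Y.~Bartal, A.~Blum, C.~Burch, and A.~Tomkins.
A polylog$(n)$-competitive algorithm for metrical task systems. In \emph{STOC}, 1997.

\bibitem[BBMN15]{BBMN15}
N.~Bansal, N.~Buchbinder, A.~M\k{a}dry, and J.~Naor.
A polylogarithmic-competitive algorithm for the $k$-server problem. \emph{J. ACM}, 62(5), 2015.

\bibitem[BBN10]{BBN10}
N.~Bansal, N.~Buchbinder, and J.~Naor.
Metrical task systems and the $k$-server problem on HSTs. In \emph{ICALP}, 2010.

\bibitem[BCLL19]{BCLL19}
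S.~Bubeck, M.~B. Cohen, J.~R. Lee, and Y.~T. Lee.
Metrical task systems on trees via mirror descent and unfair gluing. In \emph{SODA}, 2019.

\bibitem[BCR23]{BCR23}
S.~Bubeck, C.~Coester, and Y.~Rabani.
The randomized $k$-server conjecture is false! In \emph{STOC}, 2023.

\bibitem[BLS92]{BLS92}
A.~Borodin, N.~Linial, and M.~Saks.
An optimal on-line algorithm for metrical task system. \emph{J. ACM}, 39(4), 1992.

\bibitem[ChL92]{ChL92}
M.~Chrobak and L.~Larmore.
The server problem and on-line games. In \emph{On-line Algorithms}, DIMACS Series, vol.~7, 1992.

\bibitem[CL22]{CL22}
C.~Coester and J.~R. Lee.
Pure entropic regularization for metrical task systems. \emph{Theory of Computing}, 18(23):1--24, 2022. Also in \emph{COLT} 2019 and arXiv:1906.04270.

\bibitem[DM19]{DM19}
A.~Daniely and Y.~Mansour.
Competitive ratio versus regret minimization: Achieving the best of both worlds. In \emph{ALT}, 2019.

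\bibitem[EL22]{EL22}
F.~Ebrahimnejad and J.~R. Lee.
Multiscale entropic regularization for MTS on general metric spaces. In \emph{ITCS}, 2022.

\bibitem[FM03]{FM03}
A.~Fiat and M.~Mendel.
Better algorithms for unfair metrical task systems and applications. \emph{SIAM J. Comput.}, 32(6):1403--1422, 2003.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem[Han57]{Han57}
J.~Hannan.
Approximation to Bayes risk in repeated play. In \emph{Contributions to the Theory of Games}, vol.~3, 1957.

\bibitem[KMPS26]{KMPS26}
T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla.
Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem[KV05]{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems. \emph{J. Comput. Syst. Sci.}, 71(3), 2005.

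\bibitem[Sei99]{Sei99}
S.~Seiden.
Unfair problems and randomized algorithms for metrical task systems. \emph{Inform. and Comput.}, 148, 1999.

\end{thebibliography}

\end{document}
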